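\documentclass{article}
\title{Optimal disagreement bounds for couplings\\ of multiple random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{question}[thm]{Question}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\maketitle

\begin{abstract}
  Random variables can be coupled so that any two at total variation distance $t$ differ with probability at most $2t/(1+t)$.
  We improve this bound for variables with values in a set of size $N$: a single coupling satisfies it at all distances and beats it throughout $0<t<1/(N-1)$, an interval which cannot be extended.
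  We also show that the best constant $r_N$ in a bound of the form $r_Nt$ satisfies $2-(2/3)^{N-2}\le r_N\le 2-3^{-N}$.
  When the values are unrestricted, we prove that $2t/(1+t)$ cannot be improved at any single $t$, answering a question of Angel and Spinka, and we prove the corresponding statement for $k$-tuples.
\end{abstract}

\section{Introduction}

To \textbf{couple} a family of random variables is to realize all of them, with their given laws, on one probability space.
Two variables $X$ and $Y$ can be coupled so that $\P(X\ne Y)$ equals their \textbf{total variation distance} $\dTV(X,Y)$, and no coupling does better.
In a larger family the pairs compete with one another.
The basic result about this competition involves the function
\[ F(t):=\frac{2t}{1+t}. \]

\begin{thm}[{\cite[Theorem 2]{AS}}]\label{T:AS}
  A family of random variables whose laws have densities with respect to one $\sigma$-finite measure admits a coupling in which every pair satisfies $\P(X\ne Y)\le F(\dTV(X,Y))$.
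\end{thm}

Forms of this theorem go back to Broder \cite{Broder}, Kleinberg and Tardos \cite{KT} and Holenstein \cite{Hol}.
Li and Anantharam \cite{LA} observed that the dominating measure can be dispensed with.
Our subject is the function $F$ itself: when can it be lowered, and by how much?

Our first result is that $F$ can be lowered whenever the variables take values in a fixed finite set.
Write $[N]:=\{1,\dots,N\}$.

\begin{thm}\label{T:main}
  For every $N\ge2$ there are a function $f_N\colon[0,1]\to[0,1]$ and a coupling of all $[N]$-valued random variables such that every pair satisfies $\P(X\ne Y)\le f_N(\dTV(X,Y))$, and
  \[
    f_N\le F \ \text{ on }[0,1],\qquad
    f_N<F \ \text{ on }\big(0,\tfrac1{N-1}\big),\qquad
    \sup_{t>0}\frac{f_N(t)}{t}<2 .
  \]
\end{thm}

The endpoint $\frac1{N-1}$ is sharp.
Indeed, the uniform variables on the $N$ subsets of $[N]$ of size $N-1$ are at mutual distance $\frac1{N-1}$, and in any coupling some two of them differ with probability at least $\frac2N=F(\frac1{N-1})$; see \cite[Proposition 7]{AS}.

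The last assertion of Theorem~\ref{T:main} calls for a quantitative version.
Say that a coupling has \textbf{slope} $r$ if $\P(X\ne Y)\le r\,\dTV(X,Y)$ for all pairs.
Let $r_N$ be the infimum of the slopes of couplings of all $[N]$-valued random variables.
The best previous bounds that we know of are those of Li and Anantharam \cite[Theorem 3]{LA}:
\[ 2-\frac2N\le r_N\le\min\Big\{2,\frac{N+1}3\Big\}. \]
These determine $r_2$ and $r_3$, but for $N\ge5$ they leave open whether $r_N<2$.
It turns out that $r_N$ is always less than $2$, but only by an exponentially small amount.

\begin{thm}\label{T:slope}
  For every $N\ge2$,
  \[ 2-\big(\tfrac23\big)^{N-2}\le r_N\le 2-3^{-N}. \]
  In particular, $2-r_N=e^{-\Theta(N)}$, and $r_N>2-\frac2N$ for every $N\ge4$.
\end{thm}

We do not determine the base of the exponential.
Also, the coupling which gives the upper bound here is only one ingredient of the coupling in Theorem~\ref{T:main}; for the latter we obtain a slope of $2-e^{-O(N^2)}$.

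\medskip

We turn to variables with unrestricted values.
Following \cite{AS}, call $f\colon[0,1]\to[0,1]$ a \textbf{disagreement bound} if every finite family of random variables has a coupling with $\P(X\ne Y)\le f(\dTV(X,Y))$ for all pairs.
Bavarian et al.\ \cite{BGHKRS} proved that a \emph{non-decreasing} disagreement bound is at least $F$.
Without monotonicity, Angel and Spinka proved that $f(t)\ge F(t)$ at certain rational $t$, such as $\frac1n$ and $1-\frac1n$, and that if $f\le F$ on an open interval then $f=F$ there \cite[Theorem 3]{AS}.
These results allow $f$ to dip below $F$ at some distances and compensate at others, and they asked whether this can happen \cite[Section 4]{AS}.

We show that it cannot, and our proof applies equally to $k$-tuples.
For random variables $X_1,\dots,X_k$, let $\alpha(X_1,\dots,X_k)$ be one minus the total mass of the minimum of their laws.
This is the least probability that they are not all equal, in a coupling of these $k$ variables alone.
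Call $f\colon[0,1]\to[0,1]$ a \textbf{$k$-wise disagreement bound} if every finite family has a coupling in which any $k$ members satisfy
\[ \P(X_1,\dots,X_k\text{ are not all equal})\le f(\alpha(X_1,\dots,X_k)). \]
For $k=2$ this is the previous definition.

\begin{thm}\label{T:pointwise}
  Let $k\ge2$. A function $f\colon[0,1]\to[0,1]$ is a $k$-wise disagreement bound if and only if
  \[ f(t)\ge F_k(t):=\frac{kt}{1+(k-1)t}\qquad\text{for all }t\in[0,1]. \]
  In particular, the disagreement bounds are exactly the functions $f\ge F$, and the minimum of two disagreement bounds is a disagreement bound.
\end{thm}

The sufficiency of the condition is from \cite[Section 2.3]{AS}; our contribution is its necessity.
For $k\ge3$ we are not aware of an earlier proof even for non-decreasing $f$.

The couplings are constructed in Section~\ref{sec:couplings}, and the lower bounds are proved in Section~\ref{sec:optimality}.

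\paragraph{Relation to correlated sampling.}
In computer science these couplings appear under the name of correlated sampling, and the slope is called the stretch.
The known constructions of stretch $2$ are listed in \cite{Naor}, which treats the extension from sampling one element to sampling several.
Moulton and Jiang \cite{MJ} proved that the exponential clock construction (Coupling~II of \cite{AS}) is Pareto optimal: a gain on one pair forces a loss on another.
This is consistent with Theorem~\ref{T:main}, since we may pay for our gains on pairs where the usual couplings already do better than $F$.
In the model of \cite{BGHKRS}, two players may follow different rules.
We remark on that model in Section~\ref{sec:pointwise}, where we also give a small counterexample to a conjecture of Rivest stated in \cite{BGHKRS}.

\section{Coupling constructions}\label{sec:couplings}

We identify the laws on $[N]$ with the points of the simplex $\Delta_N$, whose vertices are $e_1,\dots,e_N$.
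For vectors, $|a|$ is the $\ell^1$ norm, and $\wedge,\vee$ are the coordinatewise minimum and maximum.
When $x,y\in\Delta_N$ are under discussion, $d$ denotes their total variation distance, so that
\[ |x-y|=2d,\qquad |x\wedge y|=1-d,\qquad |x\vee y|=1+d. \]
A coupling is a family $X=(X_x)_{x\in\Delta_N}$ in which $X_x$ has law $x$, and we put
\[ D_X(x,y):=\P(X_x\ne X_y). \]
This function satisfies the triangle inequality.
Choosing among several couplings at random produces a coupling whose $D$ is the corresponding average.

A \textbf{move} is a segment from $x$ to $x+h(e_j-e_i)$, and its length is $h$.
Any $x$ and $y$ are joined by finitely many moves of total length $d$, along which every coordinate is monotone.
Hence, as is standard for partitions of the simplex (see e.g.\ \cite{BNS}), it suffices to check a bound on the slope along moves.

\subsection{Coupling I}

All of our constructions are built from the Kleinberg--Tardos sampler, in the form called Coupling~I in \cite{AS}.
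Take a Poisson process of unit intensity on $[N]\times\R_+\times\R_+$, and regard a point $(u,s,t)$ as having value $u$, height $s$ and time $t$.
The point lies \textbf{under} a non-negative vector $a$ if $s\le a_u$.
For $a\ne0$, let $K(a)$ be the value of the earliest point under $a$.
Then $K(a)$ has law $a/|a|$.

We need three known facts.
First, $K(a)=K(b)$ if the earliest point under $a\vee b$ is also under $a\wedge b$. Therefore
\begin{equation}\label{eq:jaccard}
  \P(K(a)\ne K(b))\le\frac{|a-b|}{|a\vee b|},
\end{equation}
and for $x,y\in\Delta_N$ the right-hand side is $F(d)$.
Second, increasing $a_u$ can only change $K(a)$ into $u$, so for $h>0$,
\begin{equation}\label{eq:one}
  \P(K(a)\ne K(a+he_u))=\frac{a_u+h}{|a|+h}-\frac{a_u}{|a|}=\frac{h\,(|a|-a_u)}{|a|\,(|a|+h)}.
\end{equation}
Third, with probability $|x_u-y_u|/(1+d)$ the earliest point under $x\vee y$ has value $u$ and is under only one of $x,y$.
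In that case the other variable still takes the value $u$ with conditional probability $x_u\wedge y_u$.
This gives the formula of \cite[Proposition 5]{AS}:
\begin{equation}\label{eq:exact}
  D_K(x,y)=F(d)-\frac{Q(x,y)}{1+d},\qquad Q(x,y):=\sum_u(x_u\wedge y_u)\,|x_u-y_u| .
\end{equation}

\subsection{Coupling III}

By \eqref{eq:exact}, when mass is moved from $i$ to $j$, Coupling~I creates disagreement at rate $2-x_i-x_j$.
The difficulty is thus with pairs of rare values.
We will pool part of the mass of the rare values into a group, within which they are no longer all rare, and do this at every scale.
Sampling in two stages through groups is a familiar device \cite{MJ,Naor}.
Here the groups are determined by the order of the coordinates, and are switched on gradually as gaps open between them.

\begin{prop}\label{P:III}
  There is a coupling on $\Delta_N$ with slope $2-3^{-N}$.
\end{prop}

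\begin{proof}
  \emph{The construction.}
  Given $x$, rank the values in order of decreasing probability.
  Let $T_m$ be the set of values of rank at least $m$, and let $\sigma_m:=\sum_{u\in T_m}x_u$, so that $\sigma_1=1$ and $\sigma_{N+1}=0$.
  Set $\rho_1:=0$, and $\rho_m:=\sigma_m/\sigma_{m-1}$ for $2\le m\le N+1$, with $0/0:=1$.
  Define
  \[
    p_m:=2\cdot3^{-m},\qquad
    \theta(\rho):=\begin{cases}(1-\rho)(1-2\rho),&\rho\le\frac12,\\ 0,&\rho\ge\frac12,\end{cases}\qquad
    a_m:=p_m\theta(\rho_m).
  \]
  Give the group $m\in[N]$ and the single value $u\in[N]$ the weights
  \[ g_m:=a_m\sigma_m,\qquad b_u:=x_u\Big(1-\sum_{m:\,u\in T_m}a_m\Big). \]
  Since $\sum_m p_m\le1$, these $2N$ weights form a probability vector $w(x)$.
  Apply Coupling~I to $w(x)$.
  If the outcome is a single value $u$, set $X_x:=u$.
  If it is the group $m$, set $X_x:=\tilde K(x\one_{T_m})$, where $\tilde K$ is an independent copy of Coupling~I.
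  Then $\P(X_x=u)=b_u+\sum_{m:u\in T_m}a_mx_u=x_u$.

  If $m\ge2$ and $g_m>0$, then $\sigma_{m-1}-\sigma_m>\sigma_m$, so the value of rank $m-1$ is strictly more likely than that of rank $m$.
  Thus $T_m$ is locally constant wherever $g_m>0$, and ties in the ranking play no role.
  The vector $a_mx\one_{T_m}$ has norm $g_m$, which is continuous in $x$, so this vector is continuous too, and hence so is $w$.
  By \eqref{eq:jaccard} and independence, for $y$ close to $x$,
  \begin{equation}\label{eq:twostage}
    D_X(x,y)\le|w(x)-w(y)|+\sum_{m:\,g_m(x)>0}g_m(x)\,\P\big(\tilde K(x\one_{T_m})\ne\tilde K(y\one_{T_m})\big).
  \end{equation}
  In particular, $D_X(x,y)\to0$ as $y\to x$.

  \medskip
  \emph{Reduction to a local estimate.}
  By this continuity it suffices to treat moves in the interior of $\Delta_N$.
  After deleting finitely many points, such a move splits into open intervals on each of which one ranking is valid, and each $\rho_m$ is either less than $\frac12$ throughout or at least $\frac12$ throughout.
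  Call $m$ \textbf{active} in the former case.
  Fix such an interval and relabel the values so that $x_1\ge\dots\ge x_N$ on it.
  Its direction is $\pm v$, where $v=e_j-e_i$ and $i<j$.
  By the triangle inequality, it suffices to prove that at each of its points,
  \[ \Lambda:=\limsup_{h\to0}\frac{D_X(x,x+hv)}{|h|}\le2-3^{-N}. \]

  Let a prime denote the derivative in direction $v$.
  From the definition of $b_u$,
  \[ \sum_u|b_u'|\le2-\sum_ma_m\,|T_m\cap\{i,j\}|+\sum_m\sigma_m|a_m'| . \]
  By \eqref{eq:one}, the $m$-th term of the sum in \eqref{eq:twostage} contributes at most $a_m\sum_{u\in T_m\cap\{i,j\}}(1-x_u/\sigma_m)$ to $\Lambda$.
  Adding these estimates and discarding some negative terms, we get
  \begin{equation}\label{eq:gainloss}
    \Lambda\le2-G+\sum_{m=1}^NL_m,\qquad
    G:=\sum_{m\le i}\frac{a_mx_i}{\sigma_m},\qquad
    L_m:=|g_m'|+\sigma_m|a_m'| .
  \end{equation}

  \medskip
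  \emph{The gain.}
  We have $\theta(\rho)\ge1-3\rho$ and $p_{m-1}=3p_m$, so $a_m/\sigma_m\ge p_m/\sigma_m-p_{m-1}/\sigma_{m-1}$ for $m\ge2$.
  As $a_1=p_1$, the sum telescopes to give
  \begin{equation}\label{eq:gain}
    G\ge p_i\,x_i/\sigma_i .
  \end{equation}

  \medskip
  \emph{The losses.}
  Note that $\sigma_m'=1$ for $i<m\le j$, and $\sigma_m'=0$ otherwise.
  So $L_m=0$ unless $m$ is active and $i<m\le j+1$.
  For such an $m$, write $\rho=\rho_m<\frac12$.
  Differentiating gives $\sigma_ma_m'=-p_mc$ and
  \[ L_m=p_m\big(|\theta(\rho)\sigma_m'-c|+|c|\big),\qquad\text{where}\quad c:=\rho(3-4\rho)(\sigma_m'-\rho\,\sigma_{m-1}'). \]
  For $m\le j$ we have $c\ge0$, and this equals $p_m\max\{\theta(\rho),\,2c-\theta(\rho)\}$.
  There are three cases.
  \begin{itemize}
    \item If $m=i+1$, then $2c-\theta(\rho)=-1+9\rho-10\rho^2=\frac52-3\rho-10(\frac12-\rho)(\frac7{10}-\rho)$.
      Since also $\theta(\rho)\le1\le\frac52-3\rho$, we get $L_m\le p_m(\frac52-3\rho)$.
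    \item If $i+1<m\le j$, then $c=\rho(1-\rho)(3-4\rho)\le\frac12$.
      (Use $\rho(3-4\rho)\le\frac12$ for $\rho\le\frac14$, and $\rho(1-\rho)\le\frac14$ for $\rho\ge\frac14$.)
      Hence $L_m\le p_m$.
    \item If $m=j+1$, then $L_m=2p_m\rho^2(3-4\rho)\le p_m/2$.
  \end{itemize}
  In summary,
  \begin{equation}\label{eq:loss}
    L_{i+1}\le p_i\big(\tfrac56-\rho_{i+1}\big)\ \text{ if $i+1$ is active},\qquad
    \sum_{m=l}^NL_m\le3^{1-l}-3^{-N}\ \text{ for }i+2\le l\le N+1 .
  \end{equation}

  \medskip
  \emph{Conclusion.}
  Let $l$ be the first active index greater than $i$; it exists because $\rho_{N+1}=0$.
  If $l=i+1$, then $x_i/\sigma_i=1-\rho_{i+1}$, and \eqref{eq:gain} and \eqref{eq:loss} give
  \[ G-\sum_mL_m\ge\frac{p_i}6-\big(3^{-i-1}-3^{-N}\big)=3^{-N}. \]
  If $l=i+n$ with $n\ge2$, then $\sigma_{l-1}<2x_{l-1}\le2x_i$, so that $\sigma_i\le(n+1)x_i$.
  Hence
  \[ G-\sum_mL_m\ge3^{-i}\Big(\frac2{n+1}-3^{1-n}\Big)+3^{-N}\ge3^{-N}. \]
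  In both cases \eqref{eq:gainloss} yields $\Lambda\le2-3^{-N}$.
\end{proof}

\begin{remark*}
  The construction ignores values of probability zero and does not refer to $N$.
  It therefore couples all finitely supported laws on a countable set at once, and each pair satisfies $\P(X\ne Y)\le(2-3^{-n})\dTV(X,Y)$, where $n$ is the size of the union of the two supports.
\end{remark*}

\subsection{Coupling IV}

Proposition~\ref{P:III} improves on $F$ only at exponentially small distances.
The next construction reaches all distances below $\frac1{N-1}$.
It rests on the following observation: if $Q(x,y)=0$ and $0<d<\frac1{N-1}$, then $x$ has a coordinate larger than $d$, and $y$ agrees with $x$ in every such coordinate.
It is then profitable to sample the excess mass of these coordinates separately.

\begin{prop}\label{P:IV}
  Let $0<\delta<\frac1{N-1}$ and $\kappa:=\frac{1-(N-1)\delta}{2N-1}$.
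  There is a coupling $Y$ on $\Delta_N$ such that
  \[ D_Y(x,y)\le F(d)-\tfrac1{18}\kappa^2d^2\qquad\text{whenever }d\le\delta. \]
\end{prop}

\begin{proof}
  Write $x=\check x+\hat x$, where $\check x_u:=x_u\wedge(\delta+\kappa)$.
  Let $V$ be uniform on $[0,1]$ and independent of $K$.
  Define a coupling $Z$ by $Z_x:=K(\check x)$ if $V\le|\check x|$, and $Z_x:=K(\hat x)$ otherwise.

  Fix $x,y$ with $0<d\le\delta$, and put $H:=|\hat x-\hat y|$ and $\lambda:=|\check x|\wedge|\check y|$.
  With probability at most $H$, the variable $V$ falls between $|\check x|$ and $|\check y|$.
  The case that it is above both contributes at most $H$ to $D_Z(x,y)$, by \eqref{eq:jaccard}.
  For the case that it is below both, use \eqref{eq:jaccard} together with $|\check x-\check y|\le2d$ and $|\check x\vee\check y|\ge\lambda+\frac12|\check x-\check y|$.
  Altogether,
  \[
    D_Z(x,y)\le2H+\frac{2\lambda d}{\lambda+d}
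    =2H+F(d)-\frac{2(1-\lambda)d^2}{(1+d)(\lambda+d)}
    \le F(d)+2H-\tfrac12(1-\lambda)d^2 .
  \]
  If $\hat x_u\ne\hat y_u$, then $x_u\vee y_u>\delta+\kappa$, and so $x_u\wedge y_u\ge\kappa$.
  Therefore $Q:=Q(x,y)\ge\kappa H$.

  Let $Y$ be $Z$ with probability $\kappa/9$, and Coupling~I otherwise.
  Using \eqref{eq:exact} and $\kappa\le\frac13$,
  \[
    F(d)-D_Y(x,y)\ge\Big(1-\frac\kappa9\Big)\frac Q2-\frac{2\kappa H}9+\frac{\kappa(1-\lambda)d^2}{18}
    \ge\frac Q4+\frac{\kappa(1-\lambda)d^2}{18}.
  \]
  If some coordinate of $x$ or $y$ exceeds $\delta+2\kappa$, then $1-\lambda\ge\kappa$, and the second term suffices.
  Otherwise all coordinates of $x$ and $y$ are at least $1-(N-1)(\delta+2\kappa)=\kappa$.
  Then $Q\ge2\kappa d$, and the first term suffices.
\end{proof}

\subsection{Combining the couplings}

We have not shown that Couplings III and IV respect the bound $F$ for distant pairs.
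The next lemma makes this unnecessary.
We run Coupling~I for a while, and change to another coupling only if the laws still waiting for a value are all close together.

\begin{lemma}\label{L:local}
  Let $Y$ be a coupling on $\Delta_N$ and let $\delta>0$.
  There is a coupling $X$ such that, for all $x,y$,
  \[
    D_X(x,y)\le(1-\pi(d))\,F(d)+\pi(d)\,D_Y(x,y),\qquad
    \pi(d):=e^{-1-d}\,\P(\Gamma\le\delta-d),
  \]
  where $\Gamma$ is a sum of $N$ independent exponential variables of mean $1$.
  In particular, $\pi(d)>0$ if and only if $d<\delta$.
\end{lemma}

\begin{proof}
  Take $K$ independent of $Y$.
  Let $S_u$ be the least height of a point with value $u$ and time at most $1$; these are independent exponentials of mean $1$.
  Call $x$ \textbf{pending} if $x_u<S_u$ for all $u$, that is, if no point under $x$ has arrived by time $1$.
  Let $B$ be the event $\sum_uS_u\le1+\delta$.
  Set $X_x:=Y_x$ if $B$ occurs and $x$ is pending, and $X_x:=K(x)$ otherwise.
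  Given the process up to time $1$, both $K(x)$ and $Y_x$ have law $x$ when $x$ is pending, so $X$ is a coupling.

  Let $W$ be the event that both $x$ and $y$ are pending.
  Then $\P(W)=e^{-1-d}$, and given $W$ the variables $S_u-(x_u\vee y_u)$ are again independent exponentials.
  Thus $\P(W\cap B)=\pi(d)$, and given $W\cap B$ the disagreement probability is $D_Y(x,y)$.
  Given either $W^c$ or $W\setminus B$, the value and height of the earliest point under $x\vee y$ are still uniformly distributed under $x\vee y$.
  With conditional probability $1-F(d)$ this point is under $x\wedge y$, and then $X_x=K(x)=K(y)=X_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Let $\gamma:=3^{-N}$, and apply Lemma~\ref{L:local} to Coupling~III with $\delta=\gamma/2$.
  For $d\le\delta$ we have $(2-\gamma)d\le2d-2d^2\le F(d)$, so the resulting coupling $X^0$ has $D_{X^0}\le F(d)$ for all pairs.
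  It also has $D_{X^0}\le(2-\gamma\pi(d))d$.
  Dividing the segment from $x$ to $y$ into $n$ equal parts and letting $n\to\infty$, we see that $X^0$ has slope $2-\eps$, where
  \[ \eps:=\gamma\pi(0)\ge e^{-2}\gamma\,(\gamma/2)^N/N!=e^{-O(N^2)}. \]
  Thus $X^0$ satisfies the bound $\varphi_0(t):=\min\{F(t),(2-\eps)t\}$.

  Next, choose $0<\delta_1<\delta_2<\cdots$ converging to $\frac1{N-1}$.
  Apply Proposition~\ref{P:IV} and then Lemma~\ref{L:local}, both with $\delta=\delta_n$.
  This gives a coupling $X^n$ satisfying a bound $\varphi_n\le F$ with $\varphi_n<F$ on $(0,\delta_n)$.

  Finally, use $X^n$ with probability $2^{-n-1}$, for $n\ge0$, and let $f_N:=\sum_{n\ge0}2^{-n-1}\varphi_n$.
  Then $f_N\le F$, the inequality is strict on $(0,\frac1{N-1})$, and $f_N(t)\le(2-\eps/2)t$.
\end{proof}

\section{Optimality of disagreement bounds}\label{sec:optimality}

We first finish the proof of Theorem~\ref{T:slope}, and then prove Theorem~\ref{T:pointwise}.

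\subsection{Optimality on a finite set}

Each additional value costs at least a third of the remaining gap between the slope and $2$.

\begin{prop}\label{P:face}
  Let $N\ge3$. If a coupling on $\Delta_N$ has slope $r$, then its restriction to the face $\{x_N=0\}$ has slope $\frac32r-1$.
\end{prop}

\begin{proof}
  It suffices to consider a move from $x$ to $y=x+h(e_j-e_i)$ within the face.
  Let $n\ge1$ and $\eps:=h/n$, and define
  \[
    x^t:=x+t\eps(e_j-e_i)\quad(0\le t\le n),\qquad
    z^t:=x^t+\eps(e_N-e_i)\quad(0\le t<n).
  \]
  All of these points lie in $\Delta_N$.
  Consider the following two paths from $x$ to $y$:
  \[
    x^0,z^0,x^1,z^1,\dots,x^{n-1},z^{n-1},x^n
    \qquad\text{and}\qquad
    x^0,z^0,z^1,\dots,z^{n-1},x^n .
  \]
  Together they have $3n+1$ steps, and each step has total variation length $\eps$.
  Let $C$ be the total number of steps at which the value of the coupling changes, so that $\E C\le r(3n+1)\eps$.
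  Let $J$ be the number of $t$ with $X_{z^t}=N$, so that $\E J=n\eps=h$.

  We claim that almost surely
  \[ C\ge2J+2\cdot\one_{\{X_x\ne X_y\}}. \]
  If $J=0$, this holds because each path must contain a change when $X_x\ne X_y$.
  Suppose that $J\ge1$.
  Almost surely no $X_{x^t}$ equals $N$.
  So the first path has at least $2J$ changes, and the second, which enters and leaves the value $N$, has at least two.
  This proves the claim.

  Taking expectations and letting $n\to\infty$ gives $3rh\ge2h+2D_X(x,y)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:slope}]
  The upper bound is Proposition~\ref{P:III}.
  Proposition~\ref{P:face} gives $r_{N-1}\le\frac32r_N-1$, that is, $2-r_N\le\frac23(2-r_{N-1})$.
  As $r_2=1$, the lower bound follows by induction.
  Finally, $(\frac23)^{N-2}<\frac2N$ holds for $N=4$, and hence for all larger $N$.
\end{proof}

\subsection{Pointwise optimality of $F$}\label{sec:pointwise}

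The main step towards Theorem~\ref{T:pointwise} is a combinatorial lemma.
An \textbf{assignment} $z$ picks an element $z(A)\in A$ from each $n$-element subset $A$ of $[M]$.
An \textbf{$\ell$-sunflower} is a $k$-tuple $(A_1,\dots,A_k)$ of such sets, any two of which intersect in the same $\ell$-element set, called the kernel.
The sunflower \textbf{agrees} if $z(A_1)=\dots=z(A_k)$.
For the assignment $z(A)=\min A$, the fraction of $\ell$-sunflowers that agree is $\ell/(\ell+k(n-\ell))$.
When $M$ is large, no assignment does much better.

\begin{lemma}\label{L:sunflower}
  Fix $k\ge2$ and $1\le\ell<n$.
  As $M\to\infty$, uniformly over assignments, the fraction of $\ell$-sunflowers that agree is at most
  \[ \frac{\ell}{\ell+k(n-\ell-1)+1}+o(1). \]
\end{lemma}

The lower bounds in \cite{BGHKRS} and \cite{AS} compare an arbitrary assignment with the minimum rule for \emph{independent} sets, which mixes different intersection sizes.
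We make a similar comparison conditionally on the kernel.
This relates kernels of sizes $\ell$ and $\ell+1$, and Jensen's inequality supplies a relation in the opposite direction.

\begin{proof}
  Let $\xi_1,\dots,\xi_n$ be independent and uniform on $[M]$.
  If they are distinct, let $I$ be the index for which $\xi_I=z(\{\xi_1,\dots,\xi_n\})$, and otherwise let $I:=0$.
  For $1\le j\le n$, define
  \[ \mu_j:=\E\big[\P(I=1\mid\xi_1,\dots,\xi_j)^k\big]. \]
  By symmetry, the event $I=1$ may be replaced here by $I=i$ for any $1\le i\le j$.
  By Jensen's inequality,
  \begin{equation}\label{eq:jensen}
    \mu_\ell\le\mu_{\ell+1}.
  \end{equation}
  Extend $\xi_1,\dots,\xi_\ell$ to a sequence of length $n$ in $k$ independent ways.
  With probability $1-o(1)$ all the elements drawn are distinct, and given this they form a uniformly random $\ell$-sunflower.
  It agrees exactly when the $k$ copies of $I$ have a common value in $[\ell]$, an event whose unconditional probability is $\ell\mu_\ell$.
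  The fraction in the lemma is therefore $\ell\mu_\ell+o(1)$.

  Put $m:=n-\ell$ and $R:=k(m-1)+1$. We claim that
  \begin{equation}\label{eq:key}
    R\,\mu_{\ell+1}\le1-\ell\mu_\ell .
  \end{equation}
  Together with \eqref{eq:jensen}, this gives $\mu_\ell\le1/(\ell+R)$, which proves the lemma.

  To prove \eqref{eq:key}, condition on $\xi_1,\dots,\xi_\ell$, and write $\bar\P$ and $\bar\E$ for conditional probability and expectation.
  Let
  \[
    q_i:=\bar\P(I=i),\qquad q:=\sum_{i=1}^\ell q_i,\qquad h(u):=\bar\P(I=\ell+1\mid\xi_{\ell+1}=u).
  \]
  We regard $h$ as a random variable on $[M]$ with the uniform measure.
  Define $\tau\in[0,1]$ by $(1-\tau)^m=q$, and let $h^*(s):=(1-s)^{m-1}\one_{\{s<\tau\}}$ for $s\in[0,1]$.
  If $S\subset[M]$ has size $tM$, then by the symmetry of the last $m$ indices,
  \[
    m\,\bar\E[h\one_S]=\bar\P(I>\ell,\ \xi_I\in S)\le\min\{1-(1-t)^m,\ 1-q\}=m\int_0^th^*(s)\,ds .
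  \]
  Apply this to the sets $S=\{h^{k-1}>\beta\}$ and integrate over $\beta>0$.
  With $h^\downarrow$ denoting the decreasing rearrangement of $h$ on $[0,1]$, we obtain
  \[
    \bar\E h^k\le\int_0^1(h^\downarrow)^{k-1}h^*\le\big(\bar\E h^k\big)^{1-1/k}\Big(\int_0^1(h^*)^k\Big)^{1/k},
  \]
  where the second step is H\"older's inequality.
  Since $R/m\le k$, it follows that
  \[
    R\,\bar\E h^k\le R\int_0^\tau(1-s)^{R-1}\,ds=1-q^{R/m}\le1-q^k\le1-\sum_{i=1}^\ell q_i^k .
  \]
  Averaging over $\xi_1,\dots,\xi_\ell$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pointwise}]
  We recall from \cite{AS} why $F_k$ is a $k$-wise disagreement bound.
  Run Coupling~I with the densities of the given variables with respect to a dominating measure.
  If $k$ of them have $\alpha=t$, then the minimum of their densities has mass $1-t$, and the maximum has mass at most $1+(k-1)t$.
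  So with probability at least $1-F_k(t)$, the earliest point under the maximum determines all $k$ variables.

  Conversely, let $f$ be a $k$-wise disagreement bound.
  The inequality $f(t)\ge F_k(t)$ is trivial for $t=0$, and for $t=1$ it follows by considering distinct constants.
  Fix $t\in(0,1)$.
  Let $n$ be large enough that $\ell:=\lceil(1-t)n\rceil<n$, and let $\beta:=(1-t)n/\ell\le1$.
  For each $n$-element set $A\subset[M]$, let $X_A$ be uniform on $A$ with probability $\beta$, and otherwise equal to a symbol $*_A$ that no other variable uses.
  For every $\ell$-sunflower,
  \[ \alpha(X_{A_1},\dots,X_{A_k})=1-\beta\ell/n=t . \]
  Hence there is a coupling in which, for every $\ell$-sunflower, these $k$ variables are all equal with probability at least $1-f(t)$.

  Define a random assignment by $z(A):=X_A$ if $X_A\in A$, and $z(A):=\min A$ otherwise.
  A sunflower whose $k$ variables are equal agrees under $z$.
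  So the expected fraction of agreeing sunflowers is at least $1-f(t)$.
  Applying Lemma~\ref{L:sunflower} and letting $M\to\infty$, we get
  \[ 1-f(t)\le\frac{\ell}{\ell+k(n-\ell-1)+1}. \]
  As $n\to\infty$, the right-hand side tends to $\frac{1-t}{1-t+kt}=1-F_k(t)$.
\end{proof}

\begin{remark*}
  Lemma~\ref{L:sunflower} remains true if the $k$ sets are handled by $k$ different assignments.
  Indeed, by H\"older's inequality, $\ell\mu_\ell$ is then replaced by at most the geometric mean of the $k$ corresponding quantities.

  For small $M$ the situation is different.
  Suppose that two players with shared randomness, but possibly different rules, must output uniform elements of sets $A,B\subset[M]$ with prescribed $|A|$, $|B|$ and $|A\cap B|\ge2$.
  Rivest conjectured that they cannot guarantee agreement with probability greater than $|A\cap B|/|A\cup B|$; see \cite{BGHKRS}.
  This fails for $M=8$, $|A|=|B|=5$ and $|A\cap B|=2$.
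  Draw distinct random elements $u_1,u_2,u_3$, and let $S:=\{i:u_i\in A\}$ and $T:=\{i:u_i\in B\}$.
  A player whose index set is empty outputs a uniform element of their set.
  A player whose index set has size $1$ or $3$ uses the least index.
  On the index sets $12,23,13$, the first player uses $1,2,3$ respectively, and the second uses $2,3,1$.
  By symmetry, both outputs are uniform.
  They agree when $(S,T)$ is $(123,13)$ or $(12,123)$, with $6$ draws each; $(123,1)$ or $(1,123)$, with $12$ draws each; and $(12,13)$, $(23,12)$ or $(13,23)$, with $18$ draws each.
  The agreement probability is thus $\frac{90}{336}>\frac28$.
\end{remark*}

\section{Open Questions}

Theorem~\ref{T:slope} identifies $\log(2-r_N)$ only up to a constant factor.
The first unknown value is $r_4$, which lies in $[\frac{14}9,\frac53]$ by Theorem~\ref{T:slope} and \cite{LA}.

\begin{question}
  Does $(2-r_N)^{1/N}$ converge, and if so, to which number in $[\frac13,\frac23]$?
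\end{question}

The switch in Lemma~\ref{L:local} happens rarely, and this costs us in the slope.

\begin{question}
  Is there a constant $C$ such that, for every $N$, one coupling of all $[N]$-valued variables satisfies the bound $\min\{F(t),(2-C^{-N})t\}$?
\end{question}

Finally, Lemma~\ref{L:sunflower} falls slightly short of showing that the minimum rule is asymptotically optimal for each fixed set size.

\begin{question}
  Does Lemma~\ref{L:sunflower} hold with $\ell+k(n-\ell)$ in the denominator?
\end{question}

\end{document}
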